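\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\Pol}{\mathcal P}
\newcommand{\dd}{{\rm d}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\bary}{bar}

\title[A stable converse to Pansu's Theorem]{A stable converse to Pansu's Theorem and quasi-flats without flats in nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By Pansu's work, a quasi-isometric embedding between simply connected nilpotent Lie groups yields an injective homomorphism between their asymptotic cones. We prove the converse for all such groups, once the target is stabilized by the operation that turns the first Heisenberg group into the higher ones. The embeddings satisfy a quantitative Pansu estimate that is uniform in the base point, with an exponent that is optimal up to the endpoint. They need not have any algebraic counterpart: nilpotent groups of arbitrarily large derived length embed quasi-isometrically in metabelian Carnot groups. We also construct, for every $k$, a nilpotent Lie group that contains a biLipschitz copy of $\R^k$ and no undistorted subgroup isomorphic to $\Z^2$.
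\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The large-scale geometry of a nilpotent group is described to first order by its asymptotic cone, which is a Carnot group \cite{Pan83}. A basic problem is to understand how much of the remaining algebraic structure is visible in the geometry. This paper studies that problem for quasi-isometric embeddings. All our Lie groups are simply connected and nilpotent. They carry left-invariant geodesic distances inducing the manifold topology, and any two such distances on one group are quasi-isometric.

Let $(G,d)$ be such a group, of step $s$. The choice of an asymptotic grading of its Lie algebra identifies $G$, as a set, with its asymptotic cone $(G_\infty,d_\infty)$; see Section~\ref{sec: prelim}. Refining an estimate of Breuillard and Le Donne \cite{BL13}, Le Donne, Nicolussi Golo, and Tettamanti proved in \cite{LNT26} that, for $q$ outside the unit ball,
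\begin{equation}\label{eq: LNT}
 |d(p,q)-d_\infty(p,q)|\leq C\max\{d_\infty(1,p),d_\infty(1,q)\}^{1-\alpha_\infty/\beta},
\end{equation}
where $\alpha_\infty/\beta\geq 1/s$ is an algebraic constant. The error in \eqref{eq: LNT} grows with the distance from the identity. An error sublinear in $d(p,q)$ would make $G$ and $G_\infty$ quasi-isometric, which Shalom \cite{Sha04} showed to be false in general.

It is conjectured that quasi-isometric simply connected nilpotent Lie groups are isomorphic; see \cite{Cor18}. Such groups have isomorphic cones \cite{Pan89} and isomorphic real cohomology rings \cite{Sha04,Sau06,GK21}. Further obstructions and quantitative versions can be found in \cite{Cor19,LPT23,MST26}.\footnote{A proof of the conjecture is announced in the preprint \cite{Das26}, which we do not use. Its main theorem is stated for integrable measure equivalence and, in that form, appears to conflict with \cite{DLT25}.} For embeddings, the fundamental obstruction comes from Pansu's differentiation theorem \cite{Pan89,Pau01}: if $G$ embeds quasi-isometrically in $H$, then there is an injective homomorphism $G_\infty\to H_\infty$ that commutes with the dilations. We call a homomorphism commuting with the dilations a \emph{morphism of cones}. When both $G$ and $H$ are Carnot groups, Pansu's theorem solves the embedding problem. In general, it leaves two questions:
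\begin{enumerate}[label=(\alph*)]
 \item When does an injective morphism of cones come from a quasi-isometric embedding?
 \item If $G$ embeds quasi-isometrically in $H$, is $G$ isomorphic to a subgroup of $H$?
\end{enumerate}
A positive answer to (b) would imply the conjecture. We show that the answer to (a) is ``always'' after a canonical stabilization of the target, and that the answer to (b) is negative.

We now define the stabilization. Identify $H$ with its Lie algebra $\h$, and denote by $\h=\h^{(1)}\supseteq\h^{(2)}\supseteq\cdots$ the lower central series. For $m\geq1$, the polynomial maps
\begin{equation}\label{eq: def P}
 \Pol\coloneqq\Big\{P:\R^m\to H\;:\;P(y)=\sum_{\mu\in\mathbb N^m}y^\mu w_\mu,\quad w_\mu\in\h^{(|\mu|+1)}\Big\}
\end{equation}
form a group under pointwise multiplication, on which $\R^m$ acts by translating the variable. We set
\[H^{[m]}\coloneqq\Pol\rtimes\R^m.\]
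The group $H^{[m]}$ contains $H$, as the group of constant maps, and it has the same step and the same derived length as $H$. For instance, $\R^{[m]}=\R^{m+1}$. The $3$-dimensional Heisenberg group stabilizes to the Heisenberg group of dimension $2m+3$, and the model filiform group of step $s$ stabilizes to the jet group $J^{s-1}(\R^{m+1})$. Our first main result is the following.

\begin{thm}[Uniform Pansu]\label{main thm: uniform}
 For every simply connected nilpotent geodesic Lie group $(G,d)$ there is $m\geq1$ with the following property. Let $H$ be a simply connected nilpotent Lie group of step $s\geq2$, and let $D$ be a left-invariant geodesic distance on $H^{[m]}$. Let $A:G_\infty\to H_\infty$ be a morphism of cones, seen as a map $G\to H$ after a choice of asymptotic gradings. Then, for every $\gamma\in(1-1/s,1)$, there are a map $f:G\to H^{[m]}$ and a constant $C$ such that
 \begin{equation}\label{eq: uniform}
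  D\big(f(p)^{-1}f(q),\,A(p^{-1}q)\big)\leq C\big(1+d(p,q)\big)^{\gamma},\qquad\forall p,q\in G.
 \end{equation}
 If $A$ is injective, then $f$ is a quasi-isometric embedding.
\end{thm}

Taking $H=G_\infty$ and $A={\rm id}$, we obtain a comparison between $G$ and its cone whose error, unlike the one in \eqref{eq: LNT}, depends only on $d(p,q)$. For every $s\geq3$, the theorem fails with $\gamma<1-1/s$, however large $m$ is; see Proposition~\ref{prop: sharp}. Since a stabilization of a stabilization is again a stabilization, Pansu's obstruction is stably the only one.

\begin{corollary}[Stable converse to Pansu]\label{cor: converse}
 For simply connected nilpotent Lie groups $G$ and $H$, the following are equivalent:
 \begin{enumerate}
  \item $G$ embeds quasi-isometrically in $H^{[m]}$, for some $m$;
  \item there is an injective morphism of cones $G_\infty\to(H_\infty)^{[m]}$, for some $m$.
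 \end{enumerate}
\end{corollary}

Stabilization does not remove the algebraic obstructions to embedding $G$ as a subgroup. The clearest instance is the derived length.

\begin{corollary}\label{cor: derived}
 The smallest derived length of a simply connected nilpotent Lie group in which $G$ embeds quasi-isometrically is the derived length of $G_\infty$, and it is attained by a Carnot group. In particular, there are nilpotent groups of arbitrarily large derived length that embed quasi-isometrically in metabelian Carnot groups.
\end{corollary}

Thus (b) fails for Carnot targets, already with $\dim G=7$; see Example~\ref{ex: witt}. Our second main result concerns the simplest sources, namely the abelian ones.

\begin{thm}[Quasi-flats without flats]\label{main thm: flats}
 For every $k\geq2$ there is a simply connected, metabelian, $5$-step nilpotent Riemannian Lie group $G$, admitting lattices, such that:
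 \begin{enumerate}
  \item there is a homomorphism $G\to\R^k$ that has a Lipschitz section, so that $\R^k$ admits a biLipschitz embedding in $G$;
  \item any two commuting elements of $G$ have linearly dependent images in $G/[G,G]$, so that no homomorphism $\Z^2\to G$ is a quasi-isometric embedding.
 \end{enumerate}
\end{thm}

We stress that (2) is a statement about the real Lie group, and thus is unrelated to rationality. We deduce in Proposition~\ref{prop: heisenberg} that (b) also fails when the source is a Heisenberg group. Hence, Pansu's solution of the embedding problem needs both groups to be Carnot.

Our embeddings have positive codimension, and they do not decide the classification conjecture. They do restrict its possible proofs. Pansu's differentiation applies to arbitrary Lipschitz maps, and so does the cohomological averaging of Shalom and Sauer, in the form given by Antonelli and Young \cite{AY24}. By our results, no refinement of these procedures can produce an injective homomorphism from every quasi-isometric embedding. A proof of the conjecture has to use coarse surjectivity.

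We outline the proofs. At scale $r$, the map $A$ is a homomorphism up to a relative error $O(1/r)$. For Theorem~\ref{main thm: uniform}, we start from $A$ on a large ball and correct it one scale at a time, down to a fixed scale. The $\R^m$-component of $f$ is an Assouad embedding $\sigma$ of the snowflake $(G,d^\gamma)$. It allows us to glue local models by a partition of unity in the variable $y$, instead of a partition of unity on $G$. We then return to $\Pol$ by taking Taylor polynomials at the points $\sigma(q)$. The condition $\gamma>1-1/s$ is exactly what makes this operation contract the error. For Theorem~\ref{main thm: flats}, we twist a representation along a Weierstrass-type curve. A Lipschitz function then splits into pieces with rapidly decaying derivatives, and this gives a bounded primitive for an area form. Along linear maps, a rank count forbids the existence of an invariant primitive.

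Several ingredients are borrowed. The iteration over scales follows the pattern of Reifenberg's parametrization \cite{Rei60}, and the gluing is a nonlinear form of Whitney's extension \cite{Whi34}. The freedom of prescribing jets along snowflakes goes back to \cite{Whi35}. Wenger and Young used the flexibility of jet groups to extend Lipschitz maps \cite{WY10}, and built H\"older maps to Carnot groups by successive refinements \cite{WY18}. Groups of polynomial maps are studied in \cite{Lei02}. The splitting in Lemma~\ref{lem: paraproduct} is Bony's paraproduct \cite{Bon81}.

The paper is organized as follows. Section~\ref{sec: prelim} fixes the notation and states the known results that we use. Section~\ref{sec: stabilization} describes the groups $H^{[m]}$, and Section~\ref{sec: lemmas} contains the estimates on averages and Taylor expansions. Theorems~\ref{main thm: uniform} and~\ref{main thm: flats} are proved in Sections~\ref{sec: uniform} and~\ref{sec: flats}, which are independent of each other. Section~\ref{sec: applications} contains the proofs of the corollaries and the examples.

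\section{Large-scale geometry of nilpotent Lie groups}\label{sec: prelim}

\subsection{Asymptotic gradings and contracted products}
We identify a group $G$ with its Lie algebra $\g$ by the exponential map. The product is then given by the Baker--Campbell--Hausdorff (BCH) formula, the inverse of $x$ is $-x$, and conjugations are linear. We write $G'\coloneqq[G,G]$.

An \emph{asymptotic grading} is a decomposition $\g=\bigoplus_{i\geq1}V_i$ such that $\g^{(i)}=V_i\oplus\g^{(i+1)}$ for all $i$. We denote by $x_i$ the component of $x$ in $V_i$, and we define the dilations by $(\delta_\epsilon x)_i=\epsilon^ix_i$. After fixing a norm on each layer, we set
\[|x|\coloneqq\max_i|x_i|,\qquad\norm{x}\coloneqq\max_i|x_i|^{1/i}.\]
As in \cite{LNT26}, we use the contracted products $x*_\epsilon y\coloneqq\delta_\epsilon(\delta_\epsilon^{-1}x\cdot\delta_\epsilon^{-1}y)$. Since $[V_i,V_j]\subseteq V_{\geq i+j}$, the BCH formula gives
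\begin{equation}\label{eq: BCH}
 (x*_\epsilon y)_i=x_i+y_i+Q_i(\epsilon,x,y).
\end{equation}
Here $Q_i$ is a polynomial in $\epsilon$ and in the components of $x$ and $y$ of index less than $i$, and it vanishes when $x=0$ or $y=0$. The \emph{asymptotic cone} $G_\infty$ is the Carnot group $(\g,*_0)$, stratified by $(V_i)_i$.

If $H$ is a second group, with asymptotic grading $(W_i)_i$, then a morphism of cones is a linear map $A:\g\to\h$ such that
\[A(V_i)\subseteq W_i\quad\text{and}\quad A(x*_0y)=Ax*_0Ay,\qquad\forall i,\;\forall x,y\in\g.\]

\subsection{The theorems of Guivarc'h, Pansu, and Assouad}

\begin{thm}[Guivarc'h \cite{Gui73}]\label{thm: Guivarch}
 For every left-invariant geodesic distance $d$ on $G$ there is $C\geq1$ such that $C^{-1}\norm{x}-C\leq d(1,x)\leq C\norm{x}+C$, for all $x\in G$.
\end{thm}

\begin{thm}[Pansu \cite{Pan83,Pan89}; see also \cite{Pau01}]\label{thm: Pansu}
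 If $G$ embeds quasi-isometrically in $H$, then there is an injective morphism of cones $G_\infty\to H_\infty$.
\end{thm}

\begin{thm}[Assouad \cite{Ass83}, Naor--Neiman \cite{NN12}]\label{thm: Assouad}
 For every doubling metric space $(X,d)$ there is $m\geq1$ such that, for every $\gamma\in(1/2,1)$, the space $(X,d^\gamma)$ admits a biLipschitz embedding in $\R^m$.
\end{thm}

A left-invariant Riemannian distance on $G$ is doubling, since the volume of balls is comparable to a power of the radius both for small and for large radii. We need \cite{NN12} only to make $m$ independent of $\gamma$.

We also use the following consequence of the equivalence of norms in finite dimension. If a polynomial $P$ on $\R^m$ of degree at most $n$ satisfies $|P|\leq1$ on a ball $B(y_0,\ell)$, then
\begin{equation}\label{eq: polynomials}
 |\partial^\mu P|\leq C\ell^{-|\mu|}\ \text{ on }B(y_0,\ell),\qquad|P|\leq Ct^n\ \text{ on }B(y_0,t\ell),\quad\forall t\geq1,
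\end{equation}
where $C$ does not depend on $P$, $y_0$, $\ell$, or $t$.

\section{Stabilization of nilpotent Lie groups}\label{sec: stabilization}
Let $H$ have step $s$ and asymptotic grading $(W_i)_{i=1}^s$, and let $m\geq1$. A polynomial map $P:\R^m\to\h$ belongs to the space $\Pol$ of \eqref{eq: def P} if and only if
\[\deg P_i\leq i-1,\qquad\forall i\in\{1,\ldots,s\}.\]
This space is invariant under affine changes of the variable and under the maps $P\mapsto\delta_\epsilon\circ P$. It is a Lie algebra for the pointwise bracket, because $[\h^{(a+1)},\h^{(b+1)}]\subseteq\h^{(a+b+1)}$. Hence, it is a group for the pointwise product. We write the product of $H^{[m]}$ as $(P,u)(Q,v)=(P\cdot Q(\,\cdot-u),u+v)$, so that
\begin{equation}\label{eq: increments}
 (P,u)^{-1}(Q,v)=\big((P^{-1}Q)(\,\cdot+u),\,v-u\big).
\end{equation}
In the Lie algebra $\h^{[m]}=\Pol\oplus\R^m$ we have $[u,P]=-\partial_uP$. We define
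\[\widehat W_1\coloneqq\R^m\oplus\bigoplus_{i-|\mu|=1}y^\mu W_i,\qquad\widehat W_j\coloneqq\bigoplus_{i-|\mu|=j}y^\mu W_i\quad(j\geq2).\]

\begin{prop}[Properties of the stabilization]\label{prop: stabilization}
 The following hold.
 \begin{enumerate}
  \item $(\widehat W_j)_{j=1}^s$ is an asymptotic grading of $\h^{[m]}$, and $W_j\subseteq\widehat W_j$ for all $j$.
  \item $(H^{[m]})_\infty=(H_\infty)^{[m]}$. In particular, if $H$ is a Carnot group, then so is $H^{[m]}$.
  \item $(H^{[m]})^{[m']}\cong H^{[m+m']}$.
  \item $(H^{[m]})'$ contains $H'$ and is isomorphic to a subgroup of a finite power of $H'$. In particular, if $H$ is nontrivial, then $H$ and $H^{[m]}$ have the same derived length.
 \end{enumerate}
\end{prop}
\begin{proof}
 (1). We have $[y^\mu w,y^{\mu'}w']=y^{\mu+\mu'}[w,w']$, and derivatives lower $|\mu|$ by one. Thus $[\widehat W_j,\widehat W_l]\subseteq\widehat W_{\geq j+l}$. Conversely, each monomial $y^\mu w\in\widehat W_{j+1}$ is the $y_1$-derivative of a multiple of $y_1y^\mu w\in\widehat W_j$. Therefore $\widehat W_{\geq j}$ is the $j$-th term of the lower central series.

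 (2). For $w\in W_i$ and $w'\in W_{i'}$, the component of $y^{\mu+\mu'}[w,w']$ in the layer of index $i+i'-|\mu|-|\mu'|$ is $y^{\mu+\mu'}[w,w']_{i+i'}$. This is the bracket of $(H_\infty)^{[m]}$. The brackets with $\R^m$ are already homogeneous.

 (3). By (1), the polynomials in $y'\in\R^{m'}$ that occur in $(\h^{[m]})^{[m']}$ are spanned by the constants in $\R^m$ and by the monomials $(y')^{\mu'}y^\mu w$ with $w\in W_i$ and $|\mu|+|\mu'|\leq i-1$. The brackets are those of $\h^{[m+m']}$.

 (4). The space $\widehat W_{\geq2}$ contains $W_{\geq2}=\h^{(2)}$ and consists of $\h^{(2)}$-valued polynomials of degree less than $s$. Evaluation on a suitable finite set of points is an injective homomorphism on it.
\end{proof}

\begin{lem}\label{lem: distance}
 Let $D$ be a left-invariant geodesic distance on $H^{[m]}$. For every $M\geq1$ there is $C$ such that, for all $\ell\geq1$ and $(P,u)\in H^{[m]}$:
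 \begin{enumerate}
  \item if $|u|\leq M\ell$ and $\norm{P}\leq M\ell$ on $B(u,\ell)$, then $D(1,(P,u))\leq C\ell$;
  \item if $D(1,(P,u))\leq M\ell$, then $|u|\leq C\ell$ and $\norm{P}\leq C\ell$ on $B(0,M\ell)$.
 \end{enumerate}
\end{lem}
\begin{proof}
 The projection $H^{[m]}\to\R^m$ is a homomorphism, and $(P,u)=(P,0)(0,u)$. By Theorem~\ref{thm: Guivarch} for the grading $(\widehat W_j)_j$, the bound $D(1,(P,u))=O(\ell)$ is therefore equivalent to the following: $|u|=O(\ell)$, and the coefficient of $y^\mu$ in $P_i$ is $O(\ell^{i-|\mu|})$ for all $i$ and $\mu$. Both claims now follow from \eqref{eq: polynomials}.
\end{proof}

\section{Averages and Taylor expansions}\label{sec: lemmas}
In this section we fix $G$, $H$, their asymptotic gradings, an integer $m\geq1$, and a morphism of cones $A$. The step of $H$ is $s\geq2$. All the errors that we meet lie in $H'=W_{\geq2}$. At scale $r\geq1$, we measure them with the norm
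\[|e|_r\coloneqq r\,|\delta_{1/r}e|=\max_{2\leq i\leq s}r^{1-i}|e_i|,\qquad\forall e\in H'.\]
Note that $|e^{-1}|_r=|e|_r$. A bound $|e|_r\leq Mr$ says that $\delta_{1/r}e$ lies in a fixed bounded set.

\subsection{Products and barycenters}
Let $(h_a)_a$ be finitely many points of $H$, and let $t_a\geq0$ be weights with sum $1$. Their \emph{barycenter}, a standard notion (cf.\ \cite{BK81}), is the point $b=\bary(t_a,h_a)$ such that
\[\sum_at_a\,(b^{-1}h_a)=0\quad\text{in the vector space }\h.\]
By \eqref{eq: BCH}, the analogous equation for the product $*_\epsilon$ reads
\[b_i=\sum_at_a\big((h_a)_i+Q_i(\epsilon,-b,h_a)\big),\qquad\forall i\in\{1,\ldots,s\}.\]
It is solved one layer at a time. Hence, it has a unique solution $\bary_\epsilon(t_a,h_a)$, which is a polynomial in $\epsilon$, the $t_a$, and the $h_a$, and which vanishes when all the $h_a$ do. Points with weight zero can be omitted, and barycenters of points of $H'$ lie in $H'$. Since dilations and conjugations are linear, we have $\delta_\epsilon\bary(t_a,h_a)=\bary_\epsilon(t_a,\delta_\epsilon h_a)$ and
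\begin{equation}\label{eq: equivariance}
 \bary(t_a,g\,h_a\,g')=g\,\bary(t_a,h_a)\,g',\qquad\forall g,g'\in H.
\end{equation}

\begin{lem}\label{lem: estimates}
 For every $M\geq1$ there is $C$ such that the following hold for all $r\geq1$.
 \begin{enumerate}
  \item\label{it: product} If $e^1,\ldots,e^n\in H'$ and $\sum_l|e^l|_r\leq Mr$, then $|e^1\cdots e^n|_r\leq C\sum_l|e^l|_r$.
  \item\label{it: conjugation} If $e\in H'$ and $h\in H$ with $\norm{h}\leq Mr$, then $|h^{-1}eh|_r\leq C|e|_r$.
  \item\label{it: defect} If $x,x'\in G$ with $\norm{x},\norm{x'}\leq Mr$, then $A(x)A(x')=A(xx')\,e$, where $e\in H'$ and $|e|_r\leq C$.
  \item\label{it: barycenter} Consider at most $M$ pairs $h_a,h_a'\in H'$ with $|h_a|_r,|h'_a|_r\leq Mr$. Then $\bary(t_a,h_ah'_a)=\bary(t_a,h_a)\,e$, where $e\in H'$ and $|e|_r\leq C\max_a|h'_a|_r$.
 \end{enumerate}
\end{lem}
\begin{proof}
 We apply $\delta_\epsilon$, with $\epsilon\coloneqq1/r\in(0,1]$, and work with the product $*_\epsilon$.

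 (1). Set $z^l\coloneqq\delta_\epsilon e^l$ and $w^l\coloneqq z^1*_\epsilon\cdots*_\epsilon z^l$, with $w^0\coloneqq0$. We have $\sum_l|z^l|\leq M$. Suppose that the components of index less than $i$ of all the $w^l$ are bounded in terms of $M$. Then \eqref{eq: BCH} gives $|w^l_i-w^{l-1}_i|\leq C|z^l|$, and so $|w^l_i|\leq C\sum_j|z^j|$ for all $l$. We conclude by induction on $i$.

 (2). The $*_\epsilon$-conjugation by $\delta_\epsilon h$ is a linear map that depends polynomially on the bounded pair $(\epsilon,\delta_\epsilon h)$.

 (3). The first component of $e$ vanishes, since $Q_1=0$. With $z\coloneqq\delta_\epsilon x$ and $z'\coloneqq\delta_\epsilon x'$, we have
 \[\delta_\epsilon e=\big(-A(z*_\epsilon z')\big)*_\epsilon Az*_\epsilon Az'.\]
 This is a polynomial in $(\epsilon,z,z')$, and it vanishes for $\epsilon=0$ because $A$ is a morphism of cones. As $z$ and $z'$ are bounded, we get $|\delta_\epsilon e|\leq C\epsilon$.

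 (4). The point $\delta_\epsilon e$ is a polynomial in the bounded quantities $\epsilon$, $t_a$, $\delta_\epsilon h_a$, and $\delta_\epsilon h'_a$. It vanishes when all the $h'_a$ do.
\end{proof}

\subsection{Taylor polynomials of group-valued maps}

\begin{lem}\label{lem: Taylor}
 For every $M\geq1$ there is $C$ with the following property. Let $r\geq1$, $\ell>0$, and $0\leq K\leq Mr$. Let $\Psi:B(y_0,\ell)\to H'$ be a smooth map on a ball of $\R^m$, such that $|\partial^\mu\Psi|_r\leq K\ell^{-|\mu|}$ for $|\mu|\leq s$. Then $\Psi=PR$ pointwise, where $P\in\Pol$, both $P$ and $R$ take values in $H'$, and
 \begin{equation}\label{eq: Taylor}
  |P(y)|_r\leq CK,\qquad|R(y)_i|\leq CKr^{i-1}\Big(\frac{|y-y_0|}{\ell}\Big)^{i},\qquad\forall y\in B(y_0,\ell),\;\forall i.
 \end{equation}
\end{lem}
\begin{proof}
 After an affine change of variable, the ball is $B(0,1)$. After applying $\delta_\epsilon$, with $\epsilon\coloneqq1/r$, the product is $*_\epsilon$ and the $C^s$-norm of $\Psi$ is at most $\eta\coloneqq K/r\leq M$. The components of $R\coloneqq(-P)*_\epsilon\Psi$ are
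 \[R_i=\Psi_i+Q_i(\epsilon,-P,\Psi)-P_i.\]
 Define $P_i$, recursively in $i$, as the Taylor polynomial of degree $i-1$ at $0$ of the function $\Psi_i+Q_i(\epsilon,-P,\Psi)$, which involves only $P_1,\ldots,P_{i-1}$. Then $P\in\Pol$ and $P_1=R_1=0$. Since $Q_i(\epsilon,0,0)=0$ and $\eta\leq M$, induction on $i$ shows that $P_i$ and $R_i$ have $C^s$-norm at most $C\eta$. All the derivatives of $R_i$ of order less than $i$ vanish at $0$. Thus $|R_i(y)|\leq C\eta|y|^i$. Undoing the two rescalings gives \eqref{eq: Taylor}.
\end{proof}

\section{Uniform Pansu Theorem}\label{sec: uniform}
Throughout this section we are in the setting of Theorem~\ref{main thm: uniform}. By Theorem~\ref{thm: Guivarch}, we may assume that $d$ is Riemannian. We take $m$ from Theorem~\ref{thm: Assouad}. Since $\gamma>1/2$, there are $\sigma:G\to\R^m$ and $L\geq1$ such that
\begin{equation}\label{eq: snowflake}
 L^{-1}d(p,q)^\gamma\leq|\sigma(p)-\sigma(q)|\leq d(p,q)^\gamma,\qquad\forall p,q\in G.
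\end{equation}
We use the notation
\[\Lambda\coloneqq(4L)^{1/\gamma},\qquad\tau\coloneqq1-s(1-\gamma),\qquad B_r(q)\coloneqq B(\sigma(q),r^\gamma),\qquad A_{pq}\coloneqq A(p^{-1}q).\]
The assumption $\gamma>1-1/s$ means that $\tau>0$. We regard $A_{pq}$ as a constant element of $\Pol$. By Theorem~\ref{thm: Guivarch}, we have $\norm{A_{pq}}\leq C(1+d(p,q))$.

\subsection{Passing to a smaller scale}

\begin{definition}\label{def: coherent}
 Let $\Omega\subseteq G$ be bounded, and let $K,r\geq1$. A family $(F_q)_{q\in\Omega}$ of elements of $\Pol$ is \emph{$K$-coherent at scale $r$} if, for all $p,q\in\Omega$ with $d(p,q)\leq\Lambda r$, the element $E_{pq}\in\Pol$ defined by
 \[F_q=F_p\,A_{pq}\,E_{pq}\]
 takes values in $H'$ and satisfies $|E_{pq}|_r\leq K$ on $B_r(q)$.
\end{definition}

The next proposition lowers the scale without increasing the constant $K$.

\begin{prop}\label{prop: step}
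 There are constants $\lambda\geq2$, $K_0\geq1$, and $C$, independent of $\Omega$, with the following property. Let $K\geq K_0$ and $r\geq\lambda K$, and let $(F_q)_{q\in\Omega}$ be $K$-coherent at scale $r$. Then there are $H'$-valued maps $P_q\in\Pol$, with $|P_q|_r\leq CK$ on $B_r(q)$, such that $(F_qP_q)_{q\in\Omega}$ is $K$-coherent at scale $r/\lambda$.
\end{prop}
\begin{proof}
 Set $\ell\coloneqq r^\gamma$ and $r'\coloneqq r/\lambda$. For the moment we only assume that
 \begin{equation}\label{eq: standing}
  \lambda^\gamma\geq1+\Lambda^\gamma\qquad\text{and}\qquad\lambda^{s-1}\leq K\leq r'.
 \end{equation}
 In this proof, the constants $C$ do not depend on $\lambda$, $K$, $r$, or $\Omega$.

 \textbf{We glue the local models.} Choose $\mathcal N\subseteq\Omega$ such that $\sigma(\mathcal N)$ is a maximal $\ell$-separated subset of $\sigma(\Omega)$. Fix a smooth function $\varphi:\R^m\to[0,1]$ that equals $1$ on $B(0,2)$ and is supported in $B(0,3)$. Set $\varphi_a(y)\coloneqq\varphi((y-\sigma(a))/\ell)$, for $a\in\mathcal N$. On $\mathcal U\coloneqq\bigcup_{q\in\Omega}B_r(q)$ we have $\sum_a\varphi_a\geq1$. The functions $\chi_a\coloneqq\varphi_a/\sum_b\varphi_b$ form a partition of unity on $\mathcal U$, with $|\partial^\mu\chi_a|\leq C\ell^{-|\mu|}$ for $|\mu|\leq s$.

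 For each $q\in\Omega$, at most $C$ of the $\chi_a$ are nonzero somewhere on $B_r(q)$. The corresponding points $a$ satisfy $|\sigma(a)-\sigma(q)|\leq4\ell$, and hence $d(a,q)\leq\Lambda r$ by \eqref{eq: snowflake}. We define
 \[\Phi_q(y)\coloneqq\bary\big(\chi_a(y),\,F_a(y)A_{aq}\big),\qquad\forall q\in\Omega,\;\forall y\in\mathcal U.\]
 The weights depend on $y$ and not on $q$, which is the point of the construction.

 \textbf{We take Taylor polynomials.} Since $F_aA_{aq}=F_qE_{aq}^{-1}$, equation \eqref{eq: equivariance} gives, on $B_r(q)$,
 \[\Phi_q=F_q\Psi_q,\qquad\text{where }\Psi_q\coloneqq\bary(\chi_a,E_{aq}^{-1}).\]
 By coherence and \eqref{eq: polynomials}, the maps $E_{aq}$ that occur here satisfy $|\partial^\mu E_{aq}|_r\leq CK\ell^{-|\mu|}$ on $B_r(q)$. The map $\delta_{1/r}\Psi_q$ is a polynomial in $1/r$, the $\chi_a$, and the $\delta_{1/r}E_{aq}$, and this polynomial vanishes when all the $E_{aq}$ do. As $K\leq r$, the chain rule yields $|\partial^\mu\Psi_q|_r\leq CK\ell^{-|\mu|}$ for $|\mu|\leq s$. We apply Lemma~\ref{lem: Taylor} with $y_0=\sigma(q)$, and write $\Psi_q=P_qR_q$. Then $|P_q|_r\leq CK$ on $B_r(q)$. Setting $F'_q\coloneqq F_qP_q$, we have
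 \begin{equation}\label{eq: Phi}
  \Phi_q=F'_qR_q\qquad\text{on }B_r(q).
 \end{equation}

 \textbf{We bound the new errors.} Let $p,q\in\Omega$ with $d(p,q)\leq\Lambda r'$. From now on, all maps are evaluated at a point $y\in B_{r'}(q)$. Both $|y-\sigma(q)|$ and $|y-\sigma(p)|$ are less than $(1+\Lambda^\gamma)\lambda^{-\gamma}\ell\leq\ell$. Hence, \eqref{eq: Taylor} gives
 \begin{equation}\label{eq: remainders}
  |R_p|_{r'},\,|R_q|_{r'}\leq CK\max_{2\leq i\leq s}\lambda^{i-1}\lambda^{-\gamma i}=CK\lambda^{-\tau}.
 \end{equation}
 If $\chi_a(y)\neq0$, then $d(a,p)\leq2\Lambda r$. By Lemma~\ref{lem: estimates}\eqref{it: defect}, we then have $A_{ap}A_{pq}=A_{aq}h_a$, where $h_a\in H'$ and $|h_a|_r\leq C$. Using \eqref{eq: equivariance} and Lemma~\ref{lem: estimates}\eqref{it: barycenter}, we obtain
 \begin{equation}\label{eq: almost equivariant}
  \Phi_pA_{pq}=\bary(\chi_a,F_aA_{aq}h_a)=F_q\bary(\chi_a,E_{aq}^{-1}h_a)=\Phi_q\,e,
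 \end{equation}
 where $e\in H'$ and $|e|_r\leq C$. Consequently $|e|_{r'}\leq C\lambda^{s-1}$, a bound in which $K$ does not appear.

 By \eqref{eq: Phi} and \eqref{eq: almost equivariant}, we have $F'_pR_pA_{pq}=F'_qR_qe$. The error of the new family is therefore
 \[E'_{pq}=A_{pq}^{-1}(F'_p)^{-1}F'_q=\big(A_{pq}^{-1}R_pA_{pq}\big)\,e^{-1}\,R_q^{-1}.\]
 This polynomial map is $H'$-valued on a ball, and thus everywhere. Since $\norm{A_{pq}}\leq Cr'$, Lemma~\ref{lem: estimates}\eqref{it: conjugation} shows that the first factor also satisfies \eqref{eq: remainders}. By \eqref{eq: standing}, each of the three factors has $|\cdot|_{r'}$-norm at most $Cr'$. Lemma~\ref{lem: estimates}\eqref{it: product} now gives
 \[|E'_{pq}|_{r'}\leq C_0\big(K\lambda^{-\tau}+\lambda^{s-1}\big)\qquad\text{on }B_{r'}(q),\]
 for a constant $C_0\geq1$ independent of $\lambda$, $K$, $r$, and $\Omega$.

 \textbf{We choose the constants.} Fix $\lambda\geq2$ so large that $\lambda^\gamma\geq1+\Lambda^\gamma$ and $C_0\lambda^{-\tau}\leq1/2$. Then set $K_0\coloneqq2C_0\lambda^{s-1}$. For $K\geq K_0$ and $r\geq\lambda K$, condition \eqref{eq: standing} holds, and $|E'_{pq}|_{r'}\leq K$.
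\end{proof}

\subsection{Proof of Theorem~\ref{main thm: uniform}}
Let $\Omega$ be the ball of $G$ with center $1$ and radius $r\geq1$. By Lemma~\ref{lem: estimates}\eqref{it: defect}, the constant maps $F_q\coloneqq A(q)$ form a family that is $K$-coherent at scale $r$, for some $K$ independent of $r$. We fix one such $K\geq K_0$. From now on, the constants may depend on $K$ and $\lambda$.

Set $r_j\coloneqq\lambda^jK$. Fix $n\geq1$, let $\Omega$ be the ball of radius $r_n$, and set $F^n_q\coloneqq A(q)$. Applying Proposition~\ref{prop: step} for $j=n,\ldots,1$, we obtain families $F^{j-1}_q=F^j_qP^j_q$ that are $K$-coherent at scale $r_{j-1}$, with $|P^j_q|_{r_j}\leq C$ on $B_{r_j}(q)$. Thus
\[F^0_q=F^j_qS^j_q,\qquad\text{where }S^j_q\coloneqq P^j_q\cdots P^1_q,\quad S^0_q\coloneqq1.\]

We claim that, with $C$ independent of $n$, $j$, and $q$,
\begin{equation}\label{eq: tail}
 |S^j_q(y)|_{r_j}\leq C\qquad\text{whenever }|y-\sigma(q)|\leq(1+\Lambda^\gamma)r_j^\gamma.
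\end{equation}
Indeed, let $1\leq l\leq j$. The $i$-th component of $P^l_q$ has degree at most $i-1$. By \eqref{eq: polynomials}, its value at such a point $y$ is at most $Cr_l^{i-1}(r_j/r_l)^{\gamma(i-1)}$. Only the indices $i\geq2$ occur, and so
\[|P^l_q(y)|_{r_j}\leq C\lambda^{-(1-\gamma)(j-l)}.\]
The sum of these bounds over $l$ is bounded, and \eqref{eq: tail} follows from Lemma~\ref{lem: estimates}\eqref{it: product}.

Define $f_n:\Omega\to H^{[m]}$ by $f_n(q)\coloneqq(F^0_q,\sigma(q))$. Given $p,q\in\Omega$, let $j\geq0$ be the least index with $d(p,q)\leq\Lambda r_j$. Then $j\leq n$, because $\Lambda\geq2$, and $r_j\leq C(1+d(p,q))$. Denoting by $E^j_{pq}$ the error of the family $F^j$, we have
\[(F^0_p)^{-1}F^0_q=A_{pq}E,\qquad\text{where }E\coloneqq\big(A_{pq}^{-1}(S^j_p)^{-1}A_{pq}\big)\,E^j_{pq}\,S^j_q.\]
By \eqref{eq: tail} and Lemma~\ref{lem: estimates}, we have $|E|_{r_j}\leq C$ on $B_{r_j}(q)$. Since $i-1\leq\gamma i$ for all $i\leq s$, this implies $\norm{E}\leq Cr_j^\gamma$ on $B_{r_j}(q)$. By \eqref{eq: increments},
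\[A_{pq}^{-1}f_n(p)^{-1}f_n(q)=\big(E(\,\cdot+\sigma(p)),\,\sigma(q)-\sigma(p)\big).\]
Lemma~\ref{lem: distance}(1), with $\ell=r_j^\gamma$, shows that $f_n$ satisfies \eqref{eq: uniform} on $\Omega$, with a constant independent of $n$.

Replacing $f_n$ with $f_n(1)^{-1}f_n$ does not affect \eqref{eq: uniform}, and it makes the sequence $f_n(q)$ bounded for each $q\in G$. The pointwise limit $f$ along a nonprincipal ultrafilter satisfies \eqref{eq: uniform} on all of $G$.

Finally, suppose that $A$ is injective. Then $\norm{Ax}$ is comparable to $\norm{x}$. By Theorem~\ref{thm: Guivarch} and Proposition~\ref{prop: stabilization}(1), the quantity $1+D(1,A_{pq})$ is comparable to $1+d(p,q)$. Since $\gamma<1$, the bound \eqref{eq: uniform} shows that $f$ is a quasi-isometric embedding.\qed

\begin{remark}
 The proof uses that $d^\gamma\leq d$ at large scales. It gives no analogous statement for the tangent cones in Mitchell's theorem, since a snowflake embedding is not Lipschitz at small scales.
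\end{remark}

\section{Quasi-flats without flats}\label{sec: flats}

\subsection{A representation twisted along a curve}
Let $U\coloneqq S^2(\R\nu\oplus\R^8)$ be the symmetric square of a $9$-dimensional space with a distinguished vector $\nu$. Thus
\[U=\R\nu^2\oplus\nu\,\R^8\oplus Z,\qquad Z\coloneqq S^2\R^8,\qquad\dim Z=36.\]
For $x\in\R^8$, let $T_x$ be the automorphism of $U$ induced by the map that sends $\nu$ to $\nu+x$ and fixes $\R^8$. Then $x\mapsto T_x$ is a unipotent representation of $\R^8$, and $T_x=\exp N_x$, where
\begin{equation}\label{eq: N}
 N_x(\nu^2)=2\nu x,\qquad N_x(\nu x')=xx'\quad(x'\in\R^8),\qquad N_x(Z)=0.
\end{equation}
Let $\theta:U\to\R$ be the coefficient of $\nu^2$. It is invariant under the maps $T_x$, and $\sum_xN_x(U)=\ker\theta$. We fix the monomial basis $z_1,\ldots,z_{36}$ of $Z$ and set
\[\kappa\coloneqq\sum_{i=1}^{36}z_i\otimes z_i\in U\otimes U.\]

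\begin{lem}\label{lem: curve}
 There are a smooth Lipschitz curve $x:\R\to\R^8$, with $x(0)=0$, and an integer $b\geq2$ with the following property. Let $\eta:\R\to\R$ be smooth and Lipschitz, with $\eta(0)=0$, and let $z\in Z$. Then $\eta\,z=\sum_{j\geq0}\xi_j$, where the maps $\xi_j:\R\to U$ are continuous and piecewise smooth, $\xi_j(0)=0$, and
 \begin{equation}\label{eq: pieces}
  |T_{-x(t)}\xi_j(t)|\leq Cb^j,\qquad|T_{-x(t)}\dot\xi_j(t)|\leq Cb^{-3j/2},\qquad|\theta(\xi_j(t))|\leq Cb^{-j/2},
 \end{equation}
 with $C$ independent of $j$ and $t$.
\end{lem}
\begin{proof}
 The vectors $(\nu+x')^2$, for $x'\in\R^8$, span $U$. Hence, there is a smooth $1$-periodic curve $c:\R\to\R^8$, with $c(0)=0$, such that the vectors $(\nu+c(u))^2$ span $U$. Define
 \[x(t)\coloneqq\sum_{l\geq1}b^{3l/4}\,c(b^{-l}t).\]
 The series of the derivatives converge uniformly, so $x$ is smooth and Lipschitz.

 Fix $j\geq1$, and set $r\coloneqq b^j$ and $\ell\coloneqq r^{3/4}$. For $t_0\in r\Z$ and $u\in[0,1]$, let
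 \[\psi(u)\coloneqq\ell^{-1}\big(x(t_0+ru)-x(t_0)\big).\]
 The term $l=j$ of the series contributes $c(u)$ to $\psi(u)$. A term with $l<j$ contributes $O(b^{-3(j-l)/4})$, and a term with $l>j$ contributes $O(b^{-(l-j)/4})$. Thus $|\psi-c|=O(b^{-1/4})$, uniformly in $j$ and $t_0$.

 Fix a scalar product on $U$, set $w\coloneqq(\nu+\psi)^2$, and consider the operator $\Gamma\coloneqq\int_0^1\langle\,\cdot\,,w(u)\rangle w(u)\,\dd u$. For $\psi=c$ it is positive definite. We fix $b$ so large that $\Gamma^{-1}$ exists and is bounded uniformly in $j$ and $t_0$. The function $g\coloneqq\langle\Gamma^{-1}z,w\rangle$ is then uniformly bounded, and $\int_0^1g\,w=z$. To this identity we apply the automorphism of $U$ induced by $\nu\mapsto\nu+x(t_0)$ and by multiplication by $\ell$ on $\R^8$. We get
 \[\int_0^1g(u)\big(\nu+x(t_0+ru)\big)^2\dd u=\ell^2z.\]
 Define $g_j:\R\to\R$, on each interval $[t_0,t_0+r)$, and $\zeta_j:\R\to U$ by
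 \[g_j(t_0+ru)\coloneqq\frac{\eta(t_0+r)-\eta(t_0)}{r\ell^2}\,g(u),\qquad\zeta_j(t)\coloneqq\int_0^tg_j(t')\big(\nu+x(t')\big)^2\dd t'.\]
 Then $|g_j|\leq C\ell^{-2}$, and $\zeta_j=\eta z$ on $r\Z$. Moreover, $T_{-x(t)}\dot\zeta_j(t)=g_j(t)\nu^2=O(r^{-3/2})$. For $t\in[t_0,t_0+r]$ we have
 \[T_{-x(t)}\big(\zeta_j(t)-\eta(t)z\big)=\int_{t_0}^tg_j(t')\big(\nu+x(t')-x(t)\big)^2\dd t'-\big(\eta(t)-\eta(t_0)\big)z.\]
 Since $|x(t')-x(t)|\leq C\ell$ here, this expression is $O(r)$. Its image under $\theta$ is $\theta(\zeta_j(t))=O(r\ell^{-2})=O(r^{-1/2})$.

 Finally, set $\zeta_0\coloneqq\eta z$ and $\xi_j\coloneqq\zeta_j-\zeta_{j+1}$. The three bounds above hold trivially for $\zeta_0$, with $r=1$, and so \eqref{eq: pieces} follows. Since $\zeta_j\to0$ on compact sets, we have $\sum_j\xi_j=\eta z$.
\end{proof}

From now on, the curve $x$ is the one of Lemma~\ref{lem: curve}.

\begin{lem}\label{lem: paraproduct}
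 Let $\eta,\tilde\eta:\R\to\R$ be smooth Lipschitz functions vanishing at $0$. Then there is a locally Lipschitz map $\pi:\R^2\to U\otimes U$, of class $C^1$ on $(\R\setminus\Z)^2$, such that the function $(\theta\otimes\theta)(\pi)$ and the $1$-form
 \[\big(T_{-x(t_1)}\otimes T_{-x(t_2)}\big)\big(\dd\pi-\kappa\,\eta(t_1)\,\dd\tilde\eta(t_2)\big)\]
 are bounded.
\end{lem}
\begin{proof}
 By linearity, it is enough to treat a term $z\otimes z$ in place of $\kappa$. Write $\eta z=\sum_j\xi_j$ and $\tilde\eta z=\sum_l\tilde\xi_l$ as in Lemma~\ref{lem: curve}, and set
 \[\pi(t_1,t_2)\coloneqq\sum_{j>l}\xi_j(t_1)\otimes\tilde\xi_l(t_2).\]
 On compact sets, $\xi_j$ and $\dot\xi_j$ are $O(b^{-3j/2})$, and the same holds for $\tilde\xi_j$. So the series converges and may be differentiated termwise away from the integers. We obtain
 \[\partial_1\pi=\sum_{j>l}\dot\xi_j\otimes\tilde\xi_l,\qquad\partial_2\pi-\eta\,\dot{\tilde\eta}\;z\otimes z=-\sum_{j\leq l}\xi_j\otimes\dot{\tilde\xi}_l.\]
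 In both sums, the derivative falls on the factor with the larger index. By \eqref{eq: pieces}, after applying $T_{-x(t_1)}\otimes T_{-x(t_2)}$, each sum is bounded by $C\sum_{j\geq l\geq0}b^{-3j/2}b^l<\infty$. The last bound in \eqref{eq: pieces} shows that $(\theta\otimes\theta)(\pi)$ is bounded.
\end{proof}

The corresponding algebraic equation has no solution. For $x_1,x_2\in\R^8$, we write $N_{x_1,x_2}\coloneqq N_{x_1}\otimes1+1\otimes N_{x_2}$.

\begin{lem}\label{lem: rank}
 For all $x_1,x_2,x_3,x_4\in\R^8$, we have $\kappa\notin N_{x_1,x_2}(U\otimes U)+N_{x_3,x_4}(U\otimes U)$.
\end{lem}
\begin{proof}
 Project each factor $U$ to $Z$, along $\R\nu^2\oplus\nu\R^8$. By \eqref{eq: N}, the image of $N_{x_1,x_2}$ projects into $(x_1\R^8)\otimes Z+Z\otimes(x_2\R^8)$, whose elements are tensors of rank at most $16$. A sum of two such tensors has rank at most $32$, whereas $\kappa$ has rank $36$.
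\end{proof}

\subsection{Proof of Theorem~\ref{main thm: flats}}
\textbf{We construct the group.} Let $V$ be the direct sum of $k$ blocks, each equal to $\R\oplus\R^8\oplus\R^8$. Denote by $v_1,\ldots,v_{17k}$ the coordinates of $v\in V$, and by $a(\alpha)\in\{1,\ldots,k\}$ the block containing the index $\alpha$. For each pair $\alpha<\beta$, let $V$ act on $U\otimes U$ by
\[T^{\alpha\beta}_v\coloneqq T_{x_1}\otimes T_{x_2}=\exp N_v^{\alpha\beta},\qquad N^{\alpha\beta}_v\coloneqq N_{x_1,x_2}.\]
Here $x_1$ is the first $\R^8$-component of $v$ in the block $a(\alpha)$, and $x_2$ is the second $\R^8$-component of $v$ in the block $a(\beta)$. These actions fix $\kappa$. Therefore
\[(v,\pi)(v',\pi')\coloneqq\Big(v+v',\,\big(\pi_{\alpha\beta}+T^{\alpha\beta}_v\pi'_{\alpha\beta}+v_\alpha v'_\beta\,\kappa\big)_{\alpha<\beta}\Big)\]
defines a group law on $G_1\coloneqq V\times\prod_{\alpha<\beta}(U\otimes U)$. A left-invariant coframe of $G_1$ is given by
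\begin{equation}\label{eq: coframe}
 \dd v,\qquad T^{\alpha\beta}_{-v}\big(\dd\pi_{\alpha\beta}-\kappa\,v_\alpha\,\dd v_\beta\big).
\end{equation}
In the Lie algebra $\g_1$, the $V$-component of every bracket is zero, and the other components are
\begin{equation}\label{eq: bracket}
 [(v,\pi),(v',\pi')]_{\alpha\beta}=N^{\alpha\beta}_v\pi'_{\alpha\beta}-N^{\alpha\beta}_{v'}\pi_{\alpha\beta}+(v_\alpha v'_\beta-v'_\alpha v_\beta)\,\kappa.
\end{equation}
Thus $\g_1$ is metabelian and $5$-step nilpotent. The images of the maps $N_v^{\alpha\beta}$ span $\ker(\theta\otimes\theta)$. Hence, the coordinates $v_\alpha$ and the functions $q_{\alpha\beta}\coloneqq(\theta\otimes\theta)(\pi_{\alpha\beta})$ form a basis $\mathcal B$ of ${\rm Hom}(G_1,\R)$. We also regard them as linear forms on $\g_1$.

Consider the closed $2$-forms $q\wedge w$ on $\g_1$, where $q$ is one of the $q_{\alpha\beta}$ and $w\in\mathcal B$. Among them, choose $q^1\wedge w^1,\ldots,q^n\wedge w^n$ whose classes form a basis of the subspace of $H^2(\g_1)$ spanned by all such forms. We define $G\coloneqq G_1\times\R^n$, with the product
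\[(g,u)(g',u')\coloneqq\Big(gg',\,\big(u_i+u'_i+q^i(g)\,w^i(g')\big)_{i=1}^n\Big).\]
The forms $\dd u_i-q^i\,\dd w^i$ complete \eqref{eq: coframe} to a left-invariant coframe of $G$. We equip $G$ with any left-invariant Riemannian metric.

Since the chosen classes are linearly independent, every closed $1$-form on $\g$ comes from $\g_1$. Thus $\mathcal B$ is also a basis of ${\rm Hom}(G,\R)$. Moreover, all the forms $q\wedge w$ are exact on $\g$. They vanish as soon as one argument is a commutator, so $G$ is again metabelian of step $5$. The structure constants of $\g$ are rational, and so $G$ has lattices by Malcev's criterion.

\textbf{We prove (1).} For $t\in\R^k$, let $v(t)\in V$ be the vector whose $a$-th block is $(t_a,x(t_a),x(t_a))$. Each coordinate $v_\alpha(t)$ is a smooth Lipschitz function of the single variable $t_{a(\alpha)}$, and it vanishes at $0$. For $\alpha<\beta$, we apply Lemma~\ref{lem: paraproduct} to the functions $v_\alpha$ and $v_\beta$, and we let $\pi_{\alpha\beta}(t)$ be the value of the resulting map at $(t_{a(\alpha)},t_{a(\beta)})$. Define
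\[f:\R^k\to G,\qquad f(t)\coloneqq\big((v(t),\pi(t)),0\big).\]
The map $f$ is locally Lipschitz. By Lemma~\ref{lem: paraproduct}, the pullbacks of the forms \eqref{eq: coframe} are bounded. In particular, $f^*\dd w$ is bounded for every $w\in\mathcal B$. By the same lemma, the functions $q_{\alpha\beta}\circ f$ are bounded. Hence, the forms $f^*(\dd u_i-q^i\dd w^i)=-(q^i\circ f)\,f^*\dd w^i$ are bounded too. Therefore $f$ is Lipschitz.

The map $f$ is a section of the homomorphism $G\to\R^k$ that records the first coordinate of each block. This homomorphism is Lipschitz, and so $f$ is a biLipschitz embedding.

\textbf{We prove (2).} Let $X,X'\in\g$ commute, and let $(v,\pi)$ and $(v',\pi')$ be their images in $\g_1$. By \eqref{eq: bracket} and Lemma~\ref{lem: rank}, we have $v_\alpha v'_\beta-v'_\alpha v_\beta=0$ for all $\alpha<\beta$. Exact $2$-forms vanish on commuting pairs, and so $(q_{\alpha\beta}\wedge w)(X,X')=0$ for all $w\in\mathcal B$. Thus all the $2\times2$ minors of $X$ and $X'$ in the coordinates $\mathcal B$ vanish. That is, $X$ and $X'$ are linearly dependent modulo $[\g,\g]$.

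A homomorphism $\Z^2\to G$ extends to a continuous homomorphism $\R^2\to G$, which is a quasi-isometric embedding if the original one is. By what we have just proved, the extension maps some line into $G'$. By Theorem~\ref{thm: Guivarch}, the distance from the identity grows at most like $\sqrt{t}$ along this line. So the extension is not a quasi-isometric embedding.\qed

\section{Applications and examples}\label{sec: applications}
We begin with the stable converse to Pansu's theorem.

\begin{proof}[Proof of Corollary~\ref{cor: converse}]
 By Proposition~\ref{prop: stabilization}(2), the cone of $H^{[m]}$ is $(H_\infty)^{[m]}$. Thus (1) implies (2) by Theorem~\ref{thm: Pansu}. Assume (2). If $H$ is abelian, then so is $G$, and there is nothing to prove. Otherwise, Theorem~\ref{main thm: uniform} with target $H^{[m]}$ gives a quasi-isometric embedding of $G$ in $(H^{[m]})^{[m']}\cong H^{[m+m']}$, for some $m'$.
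\end{proof}

In particular, if $G$ and $H$ have isomorphic cones, then every stabilization of either group embeds quasi-isometrically in a stabilization of the other. The next example shows that no such statement holds for homomorphisms.

\begin{example}\label{ex: witt}
 For $n\geq3$, let $G_n$ be the group of the truncated Witt algebra, which has basis $e_1,\ldots,e_n$ and brackets $[e_i,e_j]=(j-i)e_{i+j}$, where $e_l=0$ for $l>n$. The $j$-th derived subalgebra is spanned by the $e_i$ with $i\geq2^{j+1}-1$. Hence, $G_n$ has derived length $\lfloor\log_2(n+1)\rfloor$.

 An asymptotic grading is given by $V_1={\rm span}\{e_1,e_2\}$ and $V_i=\R e_{i+1}$ for $i\geq2$. For $i,j\geq2$, the bracket of $e_i\in V_{i-1}$ and $e_j\in V_{j-1}$ lies in $V_{i+j-1}$, so it vanishes in the cone. Thus the cone of $G_n$ is the model filiform group of step $n-1$. Its Lie algebra consists of the polynomials of degree at most $n-2$ in one variable, together with the derivative. The stabilization of this group is
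 \[J^{n-2}(\R^{m+1})=\{\text{real polynomials of degree at most }n-2\text{ on }\R^{m+1}\}\rtimes\R^{m+1},\]
 a metabelian Carnot group. By Theorem~\ref{main thm: uniform}, the group $G_n$ embeds quasi-isometrically in $J^{n-2}(\R^{m+1})$ for some $m$. For $n\geq7$, it is not isomorphic to a subgroup of any metabelian group. Both groups have lattices, so the same phenomenon occurs for finitely generated torsion-free nilpotent groups.
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor: derived}]
 The bracket of $H_\infty$ is a limit of brackets isomorphic to that of $H$. So the derived length of $H_\infty$ is at most that of $H$. If $G$ embeds quasi-isometrically in $H$, then $G_\infty$ is isomorphic to a subgroup of $H_\infty$, by Theorem~\ref{thm: Pansu}. This gives the lower bound.

 For the upper bound we may assume that $G$ is not abelian. By Theorem~\ref{main thm: uniform}, the group $G$ embeds quasi-isometrically in $(G_\infty)^{[m]}$. By Proposition~\ref{prop: stabilization}, this is a Carnot group with the same derived length as $G_\infty$. The last claim is Example~\ref{ex: witt}.
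\end{proof}

Next, we answer question (b) for a Carnot source.

\begin{prop}\label{prop: heisenberg}
 For all large $n$, the Heisenberg group $\mathbb H^n$ of dimension $2n+1$ embeds quasi-isometrically in a simply connected nilpotent Lie group that has no Lie subgroup isomorphic to $\mathbb H^n$.
\end{prop}
\begin{proof}
 Let $\rho:G\to\R^2$ and its Lipschitz section $f$ be given by Theorem~\ref{main thm: flats} with $k=2$, and let $n\geq\dim G$. Let $\rho':\mathbb H^n\to\R^2$ be a homomorphism that sends two commuting elements $X_1,X_2$ to a basis. Consider the simply connected nilpotent Lie group
 \[M\coloneqq\{(h,g)\in\mathbb H^n\times G\;:\;\rho'(h)=\rho(g)\}.\]
 For left-invariant Riemannian metrics, the map $h\mapsto(h,f(\rho'(h)))$ is a Lipschitz section of the projection $M\to\mathbb H^n$. Hence, it is a biLipschitz embedding.

 Suppose that $(\psi_1,\psi_2):\mathbb H^n\to M$ is an injective Lie homomorphism. Then $\psi_2$ embeds $\ker\psi_1$ in $\ker\rho$, and so $\dim\ker\psi_1<n$. If $\ker\psi_1$ were nontrivial, it would contain the center. The image of $\psi_1$ would then be abelian, hence of dimension at most $n+1$, and we would get $\dim\ker\psi_1\geq n$. Thus $\psi_1$ is an automorphism. The elements $\psi_2\psi_1^{-1}(X_1)$ and $\psi_2\psi_1^{-1}(X_2)$ of $G$ commute, and $\rho$ sends them to a basis of $\R^2$. This contradicts Theorem~\ref{main thm: flats}(2).
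\end{proof}

Finally, we show that the exponent in Theorem~\ref{main thm: uniform} cannot be lowered. We do not know whether the endpoint $\gamma=1-1/s$ is always attained.

\begin{prop}\label{prop: sharp}
 For every $s\geq3$ there are a group $G$, a group $H$ of step $s$, and an injective morphism of cones $A$ with the following property. If, for some $m$, a map $f:G\to H^{[m]}$ satisfies \eqref{eq: uniform} with $\gamma\in(0,1)$, then $\gamma\geq1-1/s$.
\end{prop}
\begin{proof}
 Let $\widetilde G$ and $L$ be the model filiform groups of steps $s-1$ and $s$, with strata $(\widetilde V_i)_i$ and $(L_i)_i$. Let $H$ be their central product, in which the two centers are identified with one line $\R z$. An asymptotic grading of $H$ is given by $W_i=\widetilde V_i\oplus L_i$ for $i\leq s-2$, and $W_i=L_i$ for $i\in\{s-1,s\}$. Let $G\coloneqq\widetilde G/\R z$, identified with $\widetilde V_{\leq s-2}$, and let $A$ be the inclusion of this space in $\h$. It is an injective morphism of cones. Since $\widetilde V_{\leq s-2}$ is not a subgroup of $\widetilde G$, there are $x,x'\in G$ such that $A(xx')^{-1}A(x)A(x')=cz$ with $c\neq0$.

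 For $r\geq1$, apply \eqref{eq: uniform} to the three pairs formed by the points $1$, $\delta_rx$, and $\delta_r(xx')$. The product of two of the corresponding increments of $f$ equals the third. We evaluate the $\Pol$-components of this identity at $y=0$. By Lemma~\ref{lem: distance}(2), we obtain
 \[A(\delta_rx)\,h_1\,A(\delta_rx')\,h_2=A(\delta_r(xx'))\,h_3,\]
 where $h_j\in H$ and $\norm{h_j}=O(r^\gamma)$. Write $h_j=g_jl_j$, with $g_j\in\widetilde V_{\leq s-2}$ and $l_j\in L$. Then $\norm{g_j}$ and $\norm{l_j}$ are $O(r^\gamma)$. Since $\widetilde G$ and $L$ commute, we get
 \[g_3^{-1}A(\delta_r(xx'))^{-1}A(\delta_rx)\,g_1\,A(\delta_rx')\,g_2=l_3(l_1l_2)^{-1}.\]
 Both sides lie in $\widetilde G\cap L=\R z$. Applying the dilation of $\widetilde G$ of ratio $1/r$ and using $\gamma<1$, we see that the left-hand side is $(c+o(1))r^{s-1}z$ as $r\to\infty$. The right-hand side is $O(r^{\gamma s})z$. Therefore $\gamma s\geq s-1$.
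\end{proof}

\end{document}
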